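\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Limit laws for character sums over short moving intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Probability Result}
\newtheorem{numb}{Number Theory Result}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tod}{\stackrel{d}{\rightarrow}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Let $\chi$ be a non-principal character modulo a prime $q$, and let $X$ be a uniformly random residue. Harper showed that when $H=q/\log^{A}q$, the sums $H^{-1/2}\sum_{X<n\leq X+H}\chi(n)$ need not tend to a standard Gaussian, and asked what they do instead. For every $A$, and for both real and non-real characters, we produce a continuum of other limit laws. These include Gaussians of every variance in an explicit interval defined by the Dickman function. We also prove that no change of centring or scaling can restore the central limit theorem. When $q/H\leq(\log q)^{1+o(1)}$ we obtain every variance in $[0,1]$, and also discrete limits, such as a random sign.

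The main new tool is a twist by a character of small conductor, which forces a martingale central limit theorem to hold even when mass is lost from the second moment.
\end{abstract}

\maketitle

\section{Introduction}
For a non-principal Dirichlet character $\chi$ modulo a large prime $q$, and a length $H=H(q)$, put
$$ S_{\chi,H}(x):=\sum_{x<n\leq x+H}\chi(n). $$
We study the law of $S_{\chi,H}(X)/\sqrt{H}$, where $X$ is uniform on $\{0,1,\dots,q-1\}$ and the character is held fixed. Throughout, $Z_1,Z_2$ are independent $N(0,1/2)$ random variables.

Suppose first that $H\to\infty$ and $H=q^{o(1)}$. Davenport and Erd\H{o}s~\cite{DE} proved that for the Legendre symbol the law tends to $N(0,1)$. Lamzouri~\cite{Lam} proved that for non-real characters it tends to that of $Z_1+iZ_2$, and he conjectured that both statements persist as long as $H=o(q/\log q)$.

Harper~\cite[Theorems 1 and 2]{Har} disproved this. For $H=q/\log^{A}q$, with any fixed $A>0$, the first statement fails along a sequence of primes, and the second fails for a suitable character modulo each prime. He also showed that the conjecture holds for almost all characters when $q^{1-o(1)}\leq H=o(q)$.

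Harper's counterexamples are characters with a large sum over an initial segment of length about $q/H$. He subtracts from $S_{\chi,H}$ a multiple of the Dirichlet kernel, which is negligible in probability but lowers the variance. This rules out the standard Gaussian without identifying any limit, and question (iii) of \cite[\S1.2]{Har} asks about the distribution in such cases. In particular, the argument leaves open whether $\sqrt{H}$ is merely the wrong normalisation. That is exactly what happens for random multiplicative functions in short intervals, as shown by Harper, Soundararajan and Xu~\cite{HSX} for a fixed interval and by Zhu and Zhang~\cite{ZZ} for a moving one.

We strengthen Harper's two negative theorems in both respects: we exhibit limit laws, and we show that no normalisation works.

\subsection{Statement of results}
Fix $A\geq1$. Call a function $H$ of a large real variable {\em $A$-admissible} if $N(q):=q/H(q)$ satisfies
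$$ N(q)\to\infty,\qquad N(q)\leq(\log q)^{A+o(1)},\qquad N(q')\sim N(q)\ \text{ uniformly for } q\leq q'\leq2q. $$
The last condition is only used for real characters. Thus $q/\log^{B}q$ is $A$-admissible for $0<B\leq A$. The function $q/(\log q\log\log q)$, which lies in Lamzouri's range, is $1$-admissible. With $\rho$ denoting the Dickman function, set
$$ \Delta(A):=\rho(A)^2+\int_{1}^{\max\{1,A/2\}}\rho(A-v)^2\,\frac{dv}{v}. $$

\begin{thm}\label{thmreal}
Let $H$ be $A$-admissible, and let $1-\Delta(A)\leq\sigma^2\leq1$. Then there is an infinite sequence of primes $q$ along which, for $\chi=\leg{\cdot}{q}$,
$$ \frac{S_{\chi,H}(X)}{\sqrt{H}}\tod N(0,\sigma^2). $$
\end{thm}

\begin{thm}\label{thmcomplex}
Let $H$ be $A$-admissible, and let $Y$ be either of the following:
\begin{enumerate}
\item[(i)] $\sigma(Z_1+iZ_2)$, where $1-\Delta(A)\leq\sigma^2\leq1$;
\item[(ii)] $\sqrt{1+\kappa}\,Z_1+i\sqrt{1-\kappa}\,Z_2$, where $0<\kappa\leq\rho(A)$.
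\end{enumerate}
Then one can choose a non-real character $\chi$ modulo every large prime $q$ so that $S_{\chi,H}(X)/\sqrt{H}\tod Y$.
\end{thm}

We have $\Delta(1)=1$, so for $A=1$ every variance in $[0,1]$ occurs. This is best possible, since $\E|S_{\chi,H}(X)|^2\leq H$. As $A\to\infty$ we have $\Delta(A)=\rho(A)^{1+o(1)}$. For comparison, the loss of variance in the proof of \cite[Theorem 2]{Har} is of order $\rho(A)^4$.

All of these limits are Gaussian, so one might hope to repair the conjecture by rescaling. This is impossible.

\begin{thm}\label{thmnonorm}
Let $H$ be $A$-admissible.
\begin{enumerate}
\item[(i)] Along some infinite sequence of primes, with $\chi=\leg{\cdot}{q}$, the law of $S_{\chi,H}(X)/\sqrt{H}$ has a limit that is neither Gaussian nor a point mass. Hence there are no real numbers $a_q,b_q$ for which $a_qS_{\chi,H}(X)+b_q\tod N(0,1)$.
\item[(ii)] One can choose a non-real character $\chi$ modulo every large prime $q$ so that, for any real-affine maps $L_q:\C\to\C$, no subsequence of $L_q(S_{\chi,H}(X))$ converges in distribution to $Z_1+iZ_2$.
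\end{enumerate}
\end{thm}

For $A=1$ we can write down non-Gaussian limits explicitly.

\begin{thm}\label{thmdiscrete}
Let $H$ be $1$-admissible. Fix a real $h>0$ and an integer $k\geq2$, and put
$$ Y_{h,k}:=\frac{1}{\sqrt{h}}\sum_{1\leq j\leq h+U}\zeta_j , $$
where $U$ is uniform on $[0,1]$, the $\zeta_j$ are uniform on the $k$-th roots of unity, and all are independent. Then $S_{\chi,H}(X)/\sqrt{H}\tod Y_{h,k}$ for a suitable choice of a non-real character modulo every large prime. If $k=2$, the same holds for the Legendre symbol along an infinite sequence of primes.
\end{thm}

For example, taking $h=1$ and $k=2$ gives primes for which the Legendre sum is $\pm(1+o(1))\sqrt{H}$ on almost every interval of length $H$. In Theorem \ref{thmcomplex}(ii) and Theorem \ref{thmdiscrete} the limit has second moment $1$, so these failures cannot be detected by a loss of variance.

We now describe the proofs. As in \cite{Har}, P\'olya's Fourier expansion turns $S_{\chi,H}$ into a Fourier series with coefficients $\overline{\chi}(n)$ and effective length $N=q/H$. We can prescribe $\chi$ at the primes up to about $N^{1/A}$, while its values at larger primes have the moments of independent random variables. This is in the spirit of the constructions of large character sums by Granville and Soundararajan~\cite{GS} and Kalmynin~\cite{Kal}. The issue is what to prescribe.

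For Theorems \ref{thmnonorm} and \ref{thmdiscrete} we make $\chi$ imitate a character $\psi$ of conductor about $hN$. Read backwards, P\'olya's expansion for $\psi$ is a sum over an interval of bounded length $h$, which is far from Gaussian. For Theorem \ref{thmcomplex}(ii) we prescribe random signs, so that it is $\chi^2$ which is biased.

Theorems \ref{thmreal} and \ref{thmcomplex}(i) need more work. A bias in $\chi$ creates peaks of many different heights, and we have no control over the moments. We therefore leave $\chi$ random on a range of small primes, and form a martingale by sorting the terms according to their largest random prime factor, as in \cite{HarLim,SX}. Very tall peaks of the increments are rare enough to ignore, and very short ones contribute to a Gaussian. The difficulty lies with peaks of height about $1$. We remove them by twisting with a Legendre symbol of conductor $r=N^{o(1)}$, which splits a typical peak into about $r$ shorter ones. The pigeonhole principle supplies a size of $r$ for which almost no taller peaks are brought down to height $1$.

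\subsection{Discussion and open questions}
The central open statement is Harper's conjecture~\cite[\S1.2]{Har} that the standard central limit theorem holds for all characters once $H\to\infty$ and $\log(q/H)/\log\log q\to\infty$. We neither prove nor disprove it. Theorem \ref{thmnonorm} shows that its second hypothesis cannot be dropped, even if the normalisation may depend on the character.

Nor do we classify all limit laws. When $A>1$ we do not identify the limit in Theorem \ref{thmnonorm}(i), and we do not claim that $\Delta(A)$ is the largest possible loss of variance. It would be interesting to decide whether a limit law can have an atom when $H=q/\log^{A}q$ with $A>1$.

\section{Tools for all four theorems}
We treat two cases in parallel.
\begin{itemize}
\item In the {\em real case}, $Q\to\infty$ through the sequence given by Number Theory Result \ref{ntgall} below, and $\cX$ is the set of Legendre symbols modulo primes $Q<q\leq2Q$ with $q\equiv1\bmod4$. We put $\U=\{\pm1\}$, and $Z$ is an $N(0,1)$ variable.
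\item In the {\em complex case}, $Q=q\to\infty$ through all primes, and $\cX$ is the set of even non-real characters modulo $q$. Here $\U$ is the unit circle, and $Z=Z_1+iZ_2$.
\end{itemize}
In both cases we set
$$ N:=\frac{Q}{H(Q)},\qquad y:=\min\Bigl\{N^{1/A},\frac{\log Q}{(\log\log Q)^3}\Bigr\}=N^{1/A+o(1)}. $$
Norms $\|\cdot\|_s$ refer to a uniform variable $\theta\in\mathbb{R}/\mathbb{Z}$, and $e(t):=e^{2\pi it}$. We write $\dist(F,Y)$ for the bounded Lipschitz distance between the law of $F(\theta)$, with only $\theta$ varying, and the law of $Y$. It metrises convergence in distribution, and replacing $F$ by $G$ changes it by at most $\|F-G\|_2$.

\subsection{Fourier series}
Let $w(t):=\sin(\pi t)/(\pi t)$. For a sequence $a(n)$, define
$$ F_a(\theta):=\frac{1}{\sqrt{N}}\sum_{n\neq0}a(|n|)w(n/N)e(n\theta),\qquad \M(a):=\frac{2}{N}\sum_{n\geq1}a(n)w(n/N)^2 , $$
with Fourier series understood in $L^2$. Then $\int_0^1F_a\overline{F_b}\,d\theta=\M(a\overline{b})$. For $|\theta|\leq1/2$ we have
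\begin{equation}\label{box}
\frac{1}{\sqrt{N}}\sum_{n\in\mathbb{Z}}w(n/N)e(n\theta)=\sqrt{N}\,\one_{|\theta|<1/(2N)} .
\end{equation}
Parseval's identity gives $\sum_{n\in\mathbb{Z}}w(n/M)^2=M$ for all $M\geq1$. Using this for $d\leq N$, and $|w(t)|\leq1/(\pi|t|)$ for $d>N$, we get
\begin{equation}\label{div}
\M(1)=1-1/N,\qquad \M(\one_{d\mid n})\leq1/d\quad(d\geq1).
\end{equation}
If $\log N/\log z$ is bounded, then Dickman's theorem and partial summation give
\begin{equation}\label{smooth}
\M(\one_{\ell\mid n,\ n/\ell\text{ is $z$-smooth}})=\frac{1}{\ell}\Bigl(\rho\Bigl(\frac{\log(N/\ell)}{\log z}\Bigr)+o(1)\Bigr)
\end{equation}
uniformly for $\ell\leq\sqrt{N}$.

Let $\psi$ be an even non-principal character modulo a prime $r$, and let $\varepsilon_\psi:=\tau(\psi)/\sqrt{r}$ be its normalised Gauss sum. Then $|\varepsilon_\psi|=1$, and $\varepsilon_\psi=1$ if $\psi$ is real. Comparing Fourier coefficients gives the following exact form of P\'olya's expansion:
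\begin{equation}\label{polya}
\varepsilon_\psi F_{\overline{\psi}}(\theta)=\frac{1}{\sqrt{r/N}}\sum_{|m-r\theta|<r/(2N)}\psi(m)\qquad\text{for almost all }\theta .
\end{equation}
For $\chi\in\cX$ we realise $X$ as $\lfloor q\theta-H/2\rfloor\bmod q$. Then, uniformly in $\chi$,
\begin{equation}\label{reduce}
\bigl\|H^{-1/2}S_{\chi,H}(X)-\varepsilon_\chi F_{\overline{\chi}}\bigr\|_2\to0 .
\end{equation}
Indeed, if $N=q/H(q)$ then the difference is $O(H^{-1/2})$ by \eqref{polya}. In the real case we only have $N\sim q/H(q)$. But by \eqref{box} and Parseval, multiplying $N$ by $1+o(1)$ alters $F_a$ by $o(1)$ in $L^2$, uniformly for $|a|\leq1$.

\subsection{Characters with prescribed values}
In the real case we need the following consequence of Gallagher's prime number theorem. Passing to a subsequence to avoid exceptional zeros is a familiar device, used for example by Maier~\cite{Mai}.

\begin{numb}\label{ntgall}
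There are a constant $c>0$ and a sequence of $Q\to\infty$ along which, with $T=\exp(\log Q/(\log\log Q)^2)$,
$$ \sum_{1<k\leq T}\ \sum_{\substack{\psi\bmod k\\ \text{primitive}}}\Bigl|\sum_{\substack{Q<q\leq2Q\\ q\text{ prime}}}\psi(q)\log q\Bigr|\ll Qe^{-c(\log\log Q)^2}. $$
\end{numb}

\begin{proof}
For a suitable $c_1>0$, the $L$-functions of conductor at most $T$ have between them at most one real zero $\beta\geq1-c_1/\log T$. Suppose that $\exp(\sqrt{\log 2Q})\leq T\leq Q^{c_2}$. Gallagher's theorem (\cite[Theorem 7]{Gal}, or \cite[Lemma 4.3]{MV}) bounds the left hand side by $O(Q\exp(-c_3\log Q/\log T))$, plus $O(Q^{\beta})$ if $\beta$ exists. Here $c_2,c_3>0$ are absolute.

Start from any large $T$. If $\beta$ exists and $1-\beta<c_1/(2\log T)$, increase $T$ until equality holds. Then $\beta$ is still the exceptional zero. Thus there are arbitrarily large $T$ for which $\beta$ either does not exist or satisfies $1-\beta\geq c_1/(2\log T)$. The corresponding $Q$ have the required property.
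\end{proof}

\begin{numb}\label{ntreal}
For each $Q$, let $f$ be a random completely multiplicative function with values in $\U$. Suppose that the $f(p)$ for $p>y$ are uniform on $\U$, and independent of each other and of $(f(p))_{p\leq y}$. Let $|\omega|=1$, where $\omega$ may depend on $Q$ and equals $1$ in the real case.

Then there are a random character $\chi\in\cX$ and a random completely multiplicative function $f'$, with $|f'|\leq1$ and $f'(p)=f(p)$ for $p\leq y$, such that
\begin{equation}\label{close}
\E\bigl\|H^{-1/2}S_{\chi,H}(X)-\omega F_{f'}\bigr\|_2\to0 ,
\end{equation}
and such that for every fixed $C$,
\begin{equation}\label{match}
\E f'(m)\overline{f'(n)}=\E f(m)\overline{f(n)}+O(N^{-C})\qquad(m,n\leq N^C).
\end{equation}
\end{numb}

\begin{proof}
Condition on $(f(p))_{p\leq y}$; our estimates will be uniform in these values. We choose $\chi$ with probability proportional to a weight $W(\chi)\geq0$, and put $f'(p)=\overline{\chi}(p)$ for $p>y$. It suffices to prove \eqref{match} when $mn$ has no prime factor up to $y$.

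In the real case take
$$ W=(\log q)\Bigl(1+\leg{-1}{q}\Bigr)\prod_{p\leq y}\Bigl(1+f(p)\leg{p}{q}\Bigr). $$
Then $f'=\chi$ on the support of $W$, so \eqref{close} follows from \eqref{reduce}. Let $k$ be the squarefree part of $mn$. On expanding, $W\leg{k}{q}$ is a sum of terms $\pm\leg{dk}{q}\log q$, where $d$ runs over the positive and negative divisors of $\prod_{p\leq y}p$. As functions of $q$, these symbols are distinct primitive characters of conductor at most $4e^{2y}N^{2C}\leq T$, and only $dk=1$ gives the trivial one. By Number Theory Result \ref{ntgall}, the sum of $W\leg{k}{q}$ over primes $Q<q\leq2Q$ is $(1+o(1))Q$ if $k=1$, and is $O(Qe^{-c(\log\log Q)^2})$ otherwise. This proves \eqref{match}.

In the complex case let $J=\lfloor\log\log q\rfloor$, let $K(z)=\sum_{|j|<J}(1-|j|/J)z^j$ be the Fej\'er kernel, and take
$$ W(\chi)=K(\overline{\omega}\varepsilon_\chi)\prod_{p\leq y}K(\chi(p)f(p)). $$
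For integers $j$ and $1\leq a,b<q/2$, we have
\begin{equation}\label{gauss}
\frac{1}{\#\cX}\sum_{\chi\in\cX}\varepsilon_\chi^j\chi(a)\overline{\chi}(b)=\one_{j=0,\ a=b}+O\bigl((|j|+1)q^{-1/2}\bigr).
\end{equation}
To see this, first restore the real even characters, at a cost of $O(1/q)$. The case $j=0$ is then orthogonality. For $j\geq1$, orthogonality gives $q^{-j/2}$ times two sums of the shape $\sum_{x_1\cdots x_j\equiv u}e((x_1+\dots+x_j)/q)$ with $u\not\equiv0$, and Deligne's bound for each is $jq^{(j-1)/2}$. This is the usual proof that Gauss sums equidistribute; see \cite{Katz}. Negative $j$ follow by conjugation.

The function $W(\chi)\overline{\chi}(m)\chi(n)$ is a combination of the monomials in \eqref{gauss} with $|j|<J$ and $a,b=q^{o(1)}$. Its coefficients have total size $J^{\pi(y)+1}=q^{o(1)}$. So, with an error $q^{-1/2+o(1)}$, we may average it as though $\varepsilon_\chi$ and the $\chi(p)$ were independent and uniform on the circle. This proves \eqref{match}. The same calculation gives
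$$ \E|\varepsilon_\chi-\omega|^2\ll1/J,\qquad \E|\overline{\chi}(p)-f(p)|^2\ll1/J\quad(p\leq y). $$
Hence, by \eqref{div},
$$ \E\|F_{\overline{\chi}}-F_{f'}\|_2^2\leq2\E\M(|\overline{\chi}-f'|)\leq2\sum_{p\leq y}\frac{\E|\overline{\chi}(p)-f(p)|}{p-1}\ll\frac{\log\log\log q}{\sqrt{J}}\to0 . $$
Together with \eqref{reduce}, this gives \eqref{close}.
\end{proof}

\section{Tools for Theorems \ref{thmreal} and \ref{thmcomplex}}
Fix $0<\delta<1$; implied constants in this section may depend on it. A {\em model} consists, for each $N$, of a set $\cP$ of primes exceeding $N^\delta$ and a random completely multiplicative function $f$. The values $f(p)$ for $p\in\cP$ are independent and uniform on $\U$. The other $f(p)$ are non-random elements of $\{0,\pm1\}$.

Let $\cN$ be the set of $n\leq N^2$ that are divisible by some prime of $\cP$, but not by the square of any such prime. Let $\cN_p$ consist of those $n\in\cN$ whose largest prime factor from $\cP$ is $p$. Put
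$$ F_f^*:=F_{f\one_{\cN}}=\sum_{p\in\cP}f(p)B_p,\qquad B_p(\theta):=\frac{1}{\sqrt{N}}\sum_{|n|\in\cN_p}f(|n|/p)w(n/N)e(n\theta). $$
Each $B_p$ is a trigonometric polynomial of degree at most $N^2$ and period $1/p$. It depends only on the random values at primes below $p$, and it is real in the real case. By \eqref{div},
\begin{equation}\label{Bnorm}
\|B_p\|_2^2\leq1/p\leq N^{-\delta},\qquad\sum_p\|B_p\|_2^2\leq1 .
\end{equation}
Call the model {\em flat} if, for every fixed $\epsilon>0$,
\begin{equation}\label{flat}
\E\sum_p\meas\{\theta:|B_p(\theta)|>\epsilon\}\to0 .
\end{equation}
Unlike Lindeberg's condition, this allows the large values to carry a positive share of the variance. Finally, define the Lipschitz truncation $\phi(z):=z\min\{1,\max\{0,2-|z|\}\}$, and set
$$ C_p:=\phi(B_p),\qquad v(f):=\sum_p\|C_p\|_2^2,\qquad\sigma_f:=(\E v(f))^{1/2}\in[0,1]. $$

We use two standard results. The first is the martingale central limit theorem \cite[Corollary 3.1 and the remarks after it]{HH}. Suppose that, in an array of real martingale differences, the sum of the fourth moments tends to $0$ and the sum of the conditional variances tends in probability to a constant $s^2$. Then the row sums tend in distribution to $N(0,s^2)$.

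The second is Bonami's inequality~\cite{Bon}. A multilinear polynomial $P$ of degree at most $D$ in independent uniform signs satisfies
\begin{equation}\label{bonami}
\E|P|^k\ll_{k,D}(\E|P|^2)^{k/2}.
\end{equation}
The same holds for variables uniform on the circle, as one sees by multiplying them by independent signs and conditioning on the original variables.

\begin{prob}\label{prclt}
Let $f$ be a flat model, and suppose that $\sigma_f\to\sigma$. Let $\theta_1,\theta_2$ be uniform, and independent of each other and of $f$. Then
$$ (F_f^*(\theta_1),F_f^*(\theta_2))\tod(\sigma Z,\sigma Z'), $$
where $Z'$ is an independent copy of $Z$.
\end{prob}

\begin{proof}
By \eqref{flat}, we have $F_f^*(\theta)=\sum_pf(p)C_p(\theta)$ with probability $1-o(1)$. The summands are martingale differences if we reveal $\theta$ first, and then the $f(p)$ in increasing order. Since $|\phi(z)|\leq\min\{1,|z|\}$, it follows from \eqref{Bnorm} and \eqref{flat} that $\E\sum_p\|C_p\|_4^4\leq\epsilon^2+o(1)$ for every $\epsilon>0$. Thus
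\begin{equation}\label{lyap}
\E\sum_p\|C_p\|_4^4\to0 .
\end{equation}

Next we show that $V(\theta):=\sum_p|C_p(\theta)|^2$ is close to its mean over $\theta$, which is $v(f)$. The function $u_p=|C_p|^2$ has period $1/p$, so $\widehat{u_p}(n)=0$ unless $p\mid n$. An integer $0<|n|\leq N^6$ has at most $6/\delta$ prime factors in $\cP$. So by Cauchy--Schwarz,
$$ \sum_{0<|n|\leq N^6}|\widehat{V}(n)|^2\leq\frac{6}{\delta}\sum_p\|u_p\|_2^2=\frac{6}{\delta}\sum_p\|C_p\|_4^4 . $$
Moreover $\|V'\|_2\ll\sum_p\|B_p'\|_2\ll N^2\sum_{p\leq N^2}\|B_p\|_2\leq N^3$, so the frequencies $|n|>N^6$ contribute $O(N^{-6})$. Hence $\E\|V-v(f)\|_2^2\to0$.

To control the dependence on $f$, give its realisations the metric
$$ \mathcal{D}(f,g):=\sum_{p\in\cP,\ p\leq N^2}\frac{|f(p)-g(p)|}{p}. $$
We claim that a bounded real function $\Phi$ with $|\Phi(f)-\Phi(g)|\ll\mathcal{D}(f,g)^{1/2}$ has variance $o(1)$. Let $\mathcal{E}$ be the set where $\Phi$ is at most its median. Changing one value $f(p)$ changes $\mathcal{D}(f,\mathcal{E})$ by at most $2/p$. By the Efron--Stein inequality, $\mathcal{D}(f,\mathcal{E})$ therefore has variance $\ll\sum_{p\in\cP}p^{-2}=o(1)$. It vanishes with probability at least $1/2$, so it tends to $0$ in probability. The same applies to the set where $\Phi$ is at least its median, and the claim follows.

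By \eqref{div}, both $\|F_f^*-F_g^*\|_2^2$ and $\sum_p\|B_p(f)-B_p(g)\|_2^2$ are at most $2\mathcal{D}(f,g)$. So the claim applies to $v(f)^{1/2}$, and we deduce that $V(\theta)\to\sigma^2$ in probability. With \eqref{lyap}, the martingale central limit theorem gives $F_f^*(\theta)\tod\sigma Z$. In the complex case we apply it to $\Re(\overline{u}f(p)C_p)$ for each $|u|=1$; the conditional variance is then $|C_p|^2/2$.

The claim also applies to $\int_0^1G(F_f^*)\,d\theta$ for any bounded Lipschitz $G$. This integral therefore tends to $\E G(\sigma Z)$ in mean square. Multiplying two such integrals and taking expectations gives the result.
\end{proof}

The next result is the key step. It requires no information about the large values of the $B_p$.

\begin{prob}\label{prtwist}
Let $g_0,\dots,g_I$ be models, with $I$ fixed. There is a prime $r\equiv1\bmod4$, with $r\to\infty$ and $r=N^{o(1)}$, such that for $\psi=\leg{\cdot}{r}$ all the models $g_0\psi,\dots,g_I\psi$ are flat.
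\end{prob}

\begin{proof}
Let $B$ run over all the polynomials $B_p$ of all the $g_i$, so that $\sum_B\|B\|_2^2\leq I+1$. Up to sign, twisting by $\psi$ replaces $B$ by
$$ TB(\theta):=\frac{1}{\sqrt{r}}\sum_{b\bmod r}\psi(b)B(\theta+b/r). $$
The operator $T$ multiplies the $n$-th Fourier coefficient by $\psi(n)$, so it is a contraction on $L^2$.

The intervals $(\lambda,\lambda^4]$ with $\lambda=(\log N)^{4^j}$ and $1\leq j\leq\log\log\log N$ are disjoint. So one of these $\lambda$, which we now fix, satisfies
\begin{equation}\label{gap}
\E\sum_B\|B\one_{\lambda<|B|\leq\lambda^4}\|_2^2=o(1).
\end{equation}
Note that $\log^4N\leq\lambda=N^{o(1)}$. We shall choose $r\in[R,2R]$, where $R=\lambda^5$.

Put $t=N^{-\delta/4}$. For each $B$ define
$$ D:=\max\{0,2|B|-t\},\qquad D_r(\theta):=\sum_{b\bmod r}D(\theta+b/r). $$
Then $|B|\leq D$ wherever $|B|>t$. Write $B=B^{(1)}+\dots+B^{(5)}$, by restricting $B$ in turn to the sets
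\begin{gather*}
\{|B|\leq t\},\qquad\{t<|B|\leq\lambda,\ D_r\leq\lambda^2\},\qquad\{t<|B|\leq\lambda,\ D_r>\lambda^2\},\\
\{\lambda<|B|\leq\lambda^4\},\qquad\{|B|>\lambda^4\}.
\end{gather*}
We have $|TB^{(1)}|\leq t\sqrt{r}=o(1)$. As $D_r$ has period $1/r$, we also have $|TB^{(2)}|\leq\lambda^2/\sqrt{r}=o(1)$. The support of $TB^{(5)}$ has measure at most $r\lambda^{-8}\|B\|_2^2\leq2\lambda^{-3}\|B\|_2^2$. So for fixed $\epsilon>0$ and large $N$,
$$ \meas\{|TB|>\epsilon\}\leq2\lambda^{-3}\|B\|_2^2+4\epsilon^{-2}\bigl(\|B^{(3)}\|_2^2+\|B^{(4)}\|_2^2\bigr). $$
In view of \eqref{gap}, it remains to find $r$ with $\E\sum_B\|B^{(3)}\|_2^2=o(1)$.

On the support of $B^{(3)}$ we have $|B|^2\leq\lambda D\leq DD_r/\lambda$. Therefore
\begin{equation}\label{collide}
\|B^{(3)}\|_2^2\leq\frac{1}{\lambda}\int_0^1DD_r\,d\theta=\frac{r}{\lambda}\sum_{r\mid n}|\widehat{D}(n)|^2 .
\end{equation}
We split the last sum into three ranges.
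\begin{itemize}
\item Since $D\leq4|B|^2/t$, \eqref{Bnorm} gives $|\widehat{D}(0)|^2\leq16N^{-\delta/2}\|B\|_2^2$.
\item Since $\|D'\|_2\leq2\|B'\|_2\leq4\pi N^2\|B\|_2$, we have $\sum_{|n|>N^3}|\widehat{D}(n)|^2\leq4N^{-2}\|B\|_2^2$.
\item There are $\gg R/\log R$ primes $r\equiv1\bmod4$ in $[R,2R]$, and at most $3\log N/\log R$ of them divide a given $0<|n|\leq N^3$. So the average of $r\one_{r\mid n}$ over these primes is $O(\log N)$.
\end{itemize}
As $\|D\|_2\leq2\|B\|_2$ and $R=N^{o(1)}$, the average of \eqref{collide} over $r$ is $\ll\lambda^{-1}(\log N)\|B\|_2^2$. Summing over $B$ and taking expectations, we find an $r$ with $\E\sum_B\|B^{(3)}\|_2^2\ll(I+1)/\log^3N$.
\end{proof}

Number Theory Result \ref{ntreal} only compares moments, and we have no bound for the higher moments of $F_f^*$. We get round this by discarding a small non-random set of $\theta$.

\begin{prob}\label{prtransfer}
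Let $f$ be a flat model. Let $f'$ be a random completely multiplicative function with $|f'|\leq1$ that satisfies \eqref{match} for every fixed $C$, and put $F_{f'}^*=F_{f'\one_{\cN}}$. Then $\dist(F_{f'}^*,\sigma_fZ)\to0$ in probability.
\end{prob}

\begin{proof}
By passing to subsequences, we may assume that $\sigma_f\to\sigma$. Fix a large $K$, and let $\Theta$ be the set of $\theta$ with $\E|F_f^*(\theta)|^2\leq K$. Its measure is at least $1-1/K$. Let $\nu$ be the law of $(F_f^*(\theta_1),F_f^*(\theta_2))$ restricted to the event $\theta_1,\theta_2\in\Theta$, and define $\nu'$ likewise using $f'$.

For each $\theta$, the sum $F_f^*(\theta)$ is multilinear of degree at most $2/\delta$ in the random $f(p)$. By \eqref{bonami}, each moment of $\nu$ is therefore bounded as $N\to\infty$. A mixed moment of total degree $k$ is a combination of the numbers $\E f(m)\overline{f(n)}$ with $m,n\leq N^{2k}$, whose coefficients have total size $O(N^{2k})$. By \eqref{match}, it differs by $o(1)$ from the same moment of $\nu'$.

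Take any subsequence along which $\nu$ converges weakly, to $\nu_\infty$ say. The moments of both $\nu$ and $\nu'$ then converge to those of $\nu_\infty$. By Probability Result \ref{prclt}, the measure $\nu_\infty$ is dominated by the law of $(\sigma Z,\sigma Z')$, so it is determined by its moments. Hence $\nu'\to\nu_\infty$ as well.

The discarded event has probability at most $2/K$, and $K$ is arbitrary. It follows that $(F_{f'}^*(\theta_1),F_{f'}^*(\theta_2))\tod(\sigma Z,\sigma Z')$. Thus $\int_0^1G(F_{f'}^*)\,d\theta\to\E G(\sigma Z)$ in mean square, for every bounded continuous $G$. Applying this to a countable convergence-determining family of $G$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmreal} and Theorem \ref{thmcomplex}(i)}
The argument is the same in the real and complex cases. Given $\sigma\geq0$ with $1-\Delta(A)\leq\sigma^2\leq1$, we must show that
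\begin{equation}\label{goal}
\min_{\chi\in\cX}\dist\bigl(H^{-1/2}S_{\chi,H}(X),\sigma Z\bigr)\to0 .
\end{equation}
We build a chain of flat models whose variances change in small steps, and then estimate the variances at its two ends. Fix $\eta>0$, small in terms of $A$, and put $\delta=\eta^2$. Terms $o(1)$ may depend on $\eta$, but unsubscripted implied constants depend only on $A$.

\subsection{A chain of models}
Let $I=\lceil\eta^{-2}\rceil$, and choose $N^\eta=z_0<z_1<\dots<z_I=y$ with the $\log z_i$ in geometric progression. Then $\sum_{z_i<p\leq z_{i+1}}1/p\leq\eta+o(1)$. Let $\cP_i$ be the set of primes in $(N^\delta,N^\eta]\cup(z_i,\infty)$. Take independent variables $\xi(p)$, uniform on $\U$, and define the model $g_i$ by $g_i(p)=\xi(p)$ for $p\in\cP_i$ and $g_i(p)=1$ otherwise. Let $r$ and $\psi$ be given by Probability Result \ref{prtwist}, and write $f_i=g_i\psi$ and $\sigma_i=\sigma_{f_i}$.

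For $x\geq N$, the upper bound sieve shows that $O(\eta x)$ integers up to $x$ have no prime factor in $(N^\delta,N^\eta]$. The integers above $N^2$, and the multiples of $p^2$ with $p>N^\delta$, contribute $o(1)$ to $\M(1)$. Thus, for each of our models and every sequence $|a|\leq1$,
\begin{equation}\label{star}
\|F_a-F_{a\one_{\cN}}\|_2^2\leq\M(\one_{n\notin\cN})\ll\eta+o(1).
\end{equation}
By \eqref{div}, we also have $\|F_{f_i}-F_{f_{i+1}}\|_2^2\leq4\eta+o(1)$. Since $\|F_{f_i}^*\|_2\leq1$, Probability Result \ref{prclt} implies that $\E\|F_{f_i}^*\|_1=\sigma_i\E|Z|+o(1)$. Combining these facts,
\begin{equation}\label{steps}
|\sigma_i-\sigma_{i+1}|\ll\sqrt{\eta}+o(1).
\end{equation}

\subsection{The first model loses little variance}
In $f_0$, every prime above $N^\delta$ is random. Write each $n\in\cN_p$ as $pmk$, where $m$ is its $N^\delta$-smooth part, and let $B_p^\circ$ be the part of $B_p$ with $m\leq p^{1/4}$.

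An omitted $n$ is either $N^{4\eta}$-smooth or has $m>N^\eta$. The first kind contributes $O(\eta)+o(1)$ to $\M(1)$, by \eqref{smooth}. So does the second, since \eqref{div} gives $\M(\log m)\leq\sum_{p\leq N^\delta}(\log p)/(p-1)\ll\eta^2\log N$. The multiples of $r$ contribute $o(1)$. Hence, using \eqref{star},
$$ \sum_p\|B_p-B_p^\circ\|_2^2\ll\eta+o(1),\qquad\sum_p\|B_p^\circ\|_2^2\geq1-O(\eta)-o(1). $$
For every $\theta$, orthogonality in $k$ and Cauchy--Schwarz in $m$ give
$$ \E|B_p^\circ(\theta)|^2\leq2p^{1/4}\M(\one_{p\mid n})\leq2p^{-3/4}. $$
By \eqref{bonami}, it follows that $\E\sum_p\|B_p^\circ\|_4^4\ll_\eta\sum_{p>N^\delta}p^{-3/2}=o(1)$. As $\phi$ is Lipschitz and $|\phi(z)|^2\geq|z|^2-|z|^4$, we conclude that
\begin{equation}\label{first}
\sigma_0\geq1-O(\sqrt{\eta})-o(1).
\end{equation}

\subsection{The last model loses at least $\Delta(A)$}
Here we follow Harper's idea of subtracting a function that is negligible in probability. In place of one Dirichlet kernel, we use a function with peaks at rationals of denominator up to almost $\sqrt{N}$.

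Factor $g_I=\alpha\beta$ as a product of completely multiplicative functions, where $\alpha$ carries the random values at primes in $(N^\delta,N^\eta]$, and $\beta$ those at primes above $y$. Let $\mathcal{L}$ consist of $1$ and the primes $y<\ell\leq N^{1/2-2\sqrt{\eta}}$, and put
$$ b(n):=\sum_{\ell\in\mathcal{L},\ \ell\mid n}c_\ell\beta(\ell),\qquad c_\ell:=\rho\Bigl(\frac{\log(N/\ell)}{\log y}\Bigr). $$
The $\beta(\ell)$ are orthonormal. For $\ell\mid n$, the number $\E\beta(n)\overline{\beta(\ell)}=\E\beta(n/\ell)$ is non-negative, and it equals $1$ if $n/\ell$ is $y$-smooth. Expanding the square, and using \eqref{div}, \eqref{smooth} and Mertens' theorem, we obtain
\begin{equation}\label{betab}
\E\M(|\beta-b|^2)\leq1-\sum_{\ell\in\mathcal{L}}\frac{c_\ell^2}{\ell}+o(1)\leq1-\Delta(A)+O(\sqrt{\eta})+o(1).
\end{equation}

Next write $\alpha(n)=\sum_{d\mid n}\gamma(d)$, and let $a(n)$ be the part of this sum with $d\leq N^{\sqrt{\eta}}$. The function $\gamma$ is multiplicative, with $|\gamma(p^j)|\leq2$, and $\gamma(p^j)=0$ unless $N^\delta<p\leq N^\eta$. Let $\Omega^*(n)$ count the prime factors of $n$ in $(N^\delta,N]$, with multiplicity. Rankin's trick, with $s=1/(\eta\log N)$, gives
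$$ |\alpha(n)-a(n)|\,|b(n)|\leq e^{-1/\sqrt{\eta}}\,|b(n)|\sum_{d\mid n}|\gamma(d)|d^{s}\leq e^{-1/\sqrt{\eta}}\,7^{\Omega^*(n)}. $$
Here we used $1+2e<7$, and the fact that $|b(n)|$ is at most one more than the number of primes of $\mathcal{L}$ dividing $n$. By \eqref{div},
\begin{equation}\label{alphaa}
\M(|\alpha-a|^2|b|^2)\leq e^{-2/\sqrt{\eta}}\prod_{N^\delta<p\leq N}\Bigl(1-\frac{49}{p}\Bigr)^{-1}\ll e^{-2/\sqrt{\eta}}\eta^{-98}\ll\eta .
\end{equation}

Now $\psi ab$ is a linear combination of the sequences $\psi(n)\one_{k\mid n}$ with $k\leq N^{1/2-\sqrt{\eta}}$. Each of these is even, vanishes at $0$, and has period $rk$. By \eqref{box}, its series $F$ is supported within $1/(2N)$ of the multiples of $1/(rk)$. So the support of $F_{\psi ab}$ has measure at most
$$ \sum_{k\leq N^{1/2-\sqrt{\eta}}}\frac{rk}{N}\leq rN^{-2\sqrt{\eta}}=o(1). $$
Thus $F_{f_I}^*-F_{\psi ab}$ has the same limits in distribution as $F_{f_I}^*$. Probability Result \ref{prclt} and Fatou's lemma, followed by \eqref{star}, \eqref{betab} and \eqref{alphaa}, give
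\begin{equation}\label{last}
\sigma_I^2\leq\E\|F_{f_I}^*-F_{\psi ab}\|_2^2+o(1)\leq1-\Delta(A)+O(\sqrt{\eta})+o(1).
\end{equation}

\subsection{Returning to characters}
By \eqref{steps}, \eqref{first} and \eqref{last}, there is an index $i=i(Q)$ with $|\sigma_i-\sigma|\ll\eta^{1/4}+o(1)$. The model $f=f_{i(Q)}$ is flat. Apply Number Theory Result \ref{ntreal} to it with $\omega=1$, temporarily replacing the value $f(r)=0$ by $1$. Then reset $f'(r)$ to $0$. This gives \eqref{match} for $f$ itself, and changes $F_{f'}$ by at most $r^{-1/2}$ in $L^2$, so \eqref{close} still holds.

By \eqref{close}, \eqref{star} and Probability Result \ref{prtransfer}, with probability $1-o(1)$ the random character satisfies
$$ \dist\bigl(H^{-1/2}S_{\chi,H}(X),\sigma Z\bigr)\ll\eta^{1/4}. $$
Since $\eta$ can be arbitrarily small, \eqref{goal} follows. \qed

\section{Proof of Theorem \ref{thmcomplex}(ii)}
We use a moment estimate of Benatar, Nishry and Rodgers~\cite{BNR}, in the weighted form of \cite[Probability Result 2]{Har}. Let $\xi$ be completely multiplicative, with independent uniform signs at the primes. Let $m_k$ be the $k$-th moment of $N(0,1)$. Then for fixed $k\geq1$, large $M$, and any real $|a_n|\leq1$,
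\begin{equation}\label{bnr}
\E\Biggl|\int_0^1\Bigl(\sum_{n\leq M}a_n\xi(n)\cos(2\pi n\theta)\Bigr)^kd\theta-m_k\Bigl(\frac12\sum_{n\leq M}a_n^2\Bigr)^{k/2}\Biggr|^2\ll M^{k-1/(15k)}.
\end{equation}

Increasing $A$ preserves admissibility, so we may assume that $\kappa=\rho(A)$. Let $\beta$ be completely multiplicative and independent of $\xi$, with $\beta(p)=1$ for $p\leq y$ and independent values uniform on the circle for $p>y$. Apply Number Theory Result \ref{ntreal} to $f=\xi\beta$, with $\omega=1$. Let $G_f$ and $G_{f'}$ be the parts of $F_f$ and $F_{f'}$ with $|n|\leq M:=N\log N$. The omitted parts are $o(1)$ in $L^2$.

For $|u|=1$, we have
$$ \Re(\overline{u}G_f(\theta))=\frac{2}{\sqrt{N}}\sum_{n\leq M}a_n\xi(n)\cos(2\pi n\theta),\qquad a_n=\Re(\overline{u}\beta(n))w(n/N), $$
and
$$ \frac{2}{N}\sum_{n\leq M}a_n^2=\frac12\bigl(1+\Re(\overline{u}^2\M(\beta^2))\bigr)+o(1). $$
By \eqref{smooth}, the mean of $\M(\beta^2)$ is $\kappa+o(1)$. Grouping the $n$ by their part $d$ composed of primes above $y$, and using \eqref{div}, we see that its variance is at most $\sum_{d>y}d^{-2}=o(1)$.

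Applying \eqref{bnr} conditionally on $\beta$, we deduce that for every $k$,
$$ \E\Biggl|\int_0^1\bigl(\Re(\overline{u}G_f)\bigr)^kd\theta-m_k\Bigl(\frac{1+\kappa\Re(u^2)}{2}\Bigr)^{k/2}\Biggr|^2\to0 . $$
After expanding the square, \eqref{match} gives the same statement for $f'$. The subtracted term is the $k$-th moment of $\Re(\overline{u}Y)$, and the powers of the linear forms $\Re(\overline{u}z)$ span all polynomials in $\Re z,\Im z$. So every mixed moment of $G_{f'}$ tends in probability to that of $Y$. As $Y$ is Gaussian, $\dist(G_{f'},Y)\to0$ in probability. The result now follows from \eqref{close}. \qed

\section{Proof of Theorem \ref{thmnonorm}}
Fix $t\geq1$ so large that $e^{-t^2/2}<\rho(A)^2/(4t)$, and put $h=\rho(A)^2/(4t^2)<1$. Choose a prime $r\equiv1\bmod4$ with $r\sim hN$, and let $\psi=\leg{\cdot}{r}$. By \eqref{polya}, the real function $F_\psi$ is supported on a set $E$ of measure $h+o(1)$, and $|F_\psi|=h^{-1/2}+o(1)$ there.

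Apply Number Theory Result \ref{ntreal} with $\omega=1$ and $f(p)=\psi(p)$ for $p\leq y$, except that $f(r)=1$ if $r\leq y$. If $n$ is not divisible by $r$, or by the square of a prime above $y$, then $\E f(n)\psi(n)$ is the indicator that $n$ is $y$-smooth. Hence \eqref{match}, \eqref{div} and \eqref{smooth} give
$$ \E\int_0^1F_{f'}F_\psi\,d\theta=\E\M(f'\psi)=\rho(A)+o(1). $$
By \eqref{close}, there is a $\chi\in\cX$ for which $V:=\Re S_{\chi,H}(X)/\sqrt{H}$ satisfies $\int_0^1VF_\psi\,d\theta\geq\rho(A)-o(1)$. Writing $x_+=\max\{x,0\}$, we obtain
\begin{equation}\label{tail}
\int_0^1(|V|-t)_+\,d\theta\geq\int_E(|V|-t)\,d\theta\geq\rho(A)\sqrt{h}-th-o(1)=\frac{\rho(A)^2}{4t}-o(1).
\end{equation}

The variables $V$ have mean $0$ and variance at most $1$, so they are tight and uniformly integrable. Any subsequential limit $Y$ therefore has mean $0$ and variance at most $1$, and \eqref{tail} gives $\E(|Y|-t)_+>e^{-t^2/2}$. On the other hand, for $0\leq s\leq1$,
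$$ \E(|N(0,s^2)|-t)_+\leq\frac{2}{\sqrt{2\pi}}\int_t^\infty xe^{-x^2/2}\,dx<e^{-t^2/2}. $$
So $Y$ is neither Gaussian nor a point mass. By the convergence of types theorem, no affine rescaling of $V$ can tend to a non-degenerate Gaussian along any subsequence. In the real case, this proves (i).

In the complex case, suppose that $L_q(S_{\chi,H}(X))\tod Z_1+iZ_2$ along a subsequence. The limit is not supported on a line, so $L_q$ is eventually invertible. Hence there are $|u_q|=1$ such that $\Re(\overline{u_q}L_q(S_{\chi,H}(X)))$ is an affine function of $V$. Along a further subsequence on which $u_q$ converges, this variable tends to $N(0,1/2)$. That is a contradiction, which proves (ii). \qed

\section{Proof of Theorem \ref{thmdiscrete}}
Choose a prime $r\equiv1\bmod2k$ with $h':=r/N\to h$, and a character $\psi$ of order $k$ modulo $r$. It is even, because $-1$ is a $k$-th power modulo $r$. In the real case we have $k=2$, and so $\varepsilon_\psi=1$.

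Apply Number Theory Result \ref{ntreal} with $\omega=\varepsilon_\psi$ and $f(p)=\overline{\psi}(p)$ for $p\leq y$, except that $f(r)=1$ if $r\leq y$. Then $f'$ agrees with $\overline{\psi}$ on the $y$-smooth integers coprime to $r$. Since $y=N^{1-o(1)}$, it follows from \eqref{div} and \eqref{smooth} that $\|F_{f'}-F_{\overline{\psi}}\|_2\to0$, uniformly over the realisations of $f'$. So by \eqref{close} and \eqref{polya}, there are $\chi\in\cX$ with
$$ \Bigl\|\frac{S_{\chi,H}(X)}{\sqrt{H}}-\frac{1}{\sqrt{h'}}\sum_{|m-r\theta|<h'/2}\psi(m)\Bigr\|_2\to0 . $$
Write $r\theta-h'/2=x+U$, with $x$ an integer and $0\leq U<1$. Then $x\bmod r$ and $U$ are independent and uniform, and almost surely the sum over $m$ equals $\sum_{1\leq j\leq h'+U}\psi(x+j)$.

If the integers $0\leq e_j<k$ are not all zero, then Weil's bound gives
$$ \sum_{x\bmod r}\psi\Bigl(\prod_{1\leq j\leq h+2}(x+j)^{e_j}\Bigr)\ll_h\sqrt{r}. $$
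Hence the values $\psi(x+j)$, for $1\leq j\leq h+2$, converge jointly in distribution to independent uniform $k$-th roots of unity. Therefore $S_{\chi,H}(X)/\sqrt{H}\tod Y_{h,k}$. \qed

\end{document}
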